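\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{{\rm e}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A continuation principle for quasi-periodically perturbed\\ autonomous systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
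We study the real analytic system in $\R^n$
\begin{equation}\tag{PS}
\dot x=\psi(x)+\varepsilon\phi(\omega t,x,\varepsilon),
\end{equation}
forced quasi-periodically with frequency vector $\omega\in\R^d$. For periodic forcing, the continuation theorem of Capietto, Mawhin and Zanolin derives forced oscillations from the Brouwer degree of $\psi$. For $d\ge2$, small divisors make the Leray--Schauder degree inapplicable. We prove that the Brouwer degree still gives existence. For every $\phi$ and almost every $\omega$, an isolated zero of $\psi$ with nonzero index continues to an analytic quasi-periodic solution of (PS), for all small $\varepsilon>0$ outside an exponentially small set. Nothing is assumed about the linearization, the multiplicity of the zero or the structure of the system. The result comes from an approximation theorem: every formal solution in fractional powers of $\varepsilon$ is approximated to any order by true solutions. This also gives a necessary and sufficient condition for continuation, and quasi-periodic versions of existence theorems of Malkin and Mawhin.
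\end{abstract}

\section{Introduction}

Our purpose is to find out when an equilibrium of the autonomous system
\begin{equation}\label{np}
\dot x=\psi(x),\qquad x\in\R^n,
\end{equation}
gives rise, for small $\varepsilon>0$, to quasi-periodic solutions of
\begin{equation}\label{ps}
\dot x=\psi(x)+\varepsilon\phi(\omega t,x,\varepsilon),\qquad\omega\in\R^d.
\end{equation}
The function $\phi(\theta,x,\varepsilon)$ is defined for $\theta\in\T^d=\R^d/2\pi\Z^d$ and for $\varepsilon$ near $0$. Our standing assumption is that
\begin{equation}\label{reg}
\psi\ \text{and}\ \phi\ \text{are real analytic in all their variables.}
\end{equation}
Put $F=\psi+\varepsilon\phi$ and $\partial_\omega=\omega\cdot\partial_\theta$. A \emph{response solution} of (\ref{ps}) is a function $u\in C^\infty(\T^d,\R^n)$ such that
\begin{equation}\label{inv}
\partial_\omega u=F(\theta,u,\varepsilon).
\end{equation}
Then $x(t)=u(\omega t)$ solves (\ref{ps}) and has the frequencies of the forcing.

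For $d=1$ the response solutions are the $T$-periodic solutions, $T=2\pi/\omega$. They are the fixed points of a compact integral operator $Q_\varepsilon$ in $C([0,T],\R^n)$. Extending work of Berstein and Halanay \cite{bh} and of others, Capietto, Mawhin and Zanolin (\cite{cmz}, Corollary~1) showed that for small $\varepsilon$
\begin{equation}\label{cmzf}
d(I-Q_\varepsilon,W)=(-1)^n d_{\R^n}(\psi,W\cap\R^n),
\end{equation}
provided that no $T$-periodic solution of (\ref{np}) lies on the boundary of the open bounded set $W$. Here $d$ and $d_{\R^n}$ denote the Leray--Schauder and Brouwer degrees. Kamenskii, Makarenkov and Nistri \cite{kmn} allowed nondegenerate cycles on $\partial W$ and expressed the correction to (\ref{cmzf}) through Malkin's bifurcation function \cite{mal}. For $\psi=0$, Mawhin \cite{maw} had obtained the analogous formula with the average of $\phi$ in place of $\psi$. The strength of these results is that the zeros involved may be arbitrarily degenerate.

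For $d\ge2$ the inverse of $\partial_\omega$ is unbounded and the method breaks down. Ortega \cite{ort} and Ortega and Tarallo \cite{ot} showed by examples that neither degree theory nor the method of upper and lower solutions extends to almost periodic problems. Even a linear center does not continue for all small $\varepsilon$. Indeed, the equation
\begin{equation}\label{ex}
\dot z=i(1+\varepsilon)z+\varepsilon\sum_{k\in\Z^d}\ee^{-|k|}\ee^{ik\cdot\omega t},\qquad z\in\C,
\end{equation}
has no response solution when $1+\varepsilon\in\Z^d\cdot\omega$, and these $\varepsilon$ are dense for almost every $\omega$. Some parameters must therefore be excluded. We call a measurable set $\mathcal E\subset(0,\infty)$ \emph{thick} if there is $c>0$ such that
\[
\meas\big((0,r)\setminus\mathcal E\big)\le\exp(-r^{-c})\quad\text{for all small }r>0 .
\]

We show that, once such exclusions are accepted, the topological hypothesis is sufficient. Assume only that
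\begin{equation}\label{hyp}
x_0\ \text{is an isolated zero of}\ \psi\quad\text{and}\quad\ind(\psi,x_0)\ne0 .
\end{equation}
By Theorem \ref{thm2}, \emph{for every $\phi$ and almost every $\omega\in\R^d$, system (\ref{ps}) has analytic response solutions $u_\varepsilon\to x_0$ for a thick set of $\varepsilon$.} The matrix $\psi'(x_0)$ may have zero, imaginary and hyperbolic eigenvalues of any multiplicity. The theorem also settles the case of index zero: for almost every $\omega$, an isolated equilibrium continues if and only if (\ref{inv}) has a formal solution in fractional powers of $\varepsilon$. Both statements rest on Theorem \ref{thm1}, an analogue of Artin's approximation theorem \cite{art} in the presence of small divisors.

The earlier results on (\ref{ps}) known to us need nondegeneracy or special structure. Bogolyubov's theorem (\cite{hale}, Chap.~V) requires a hyperbolic zero of the averaged field. Jorba and Sim\'o \cite{js} and Xing, Li and Ji \cite{xlj} admit imaginary eigenvalues, but the eigenvalues must be nonzero and simple. Cheng, de la Llave and Wang \cite{clw} treat degenerate equilibria with a homogeneous leading part, under conditions on the mean of the forcing. Corsi and Gentile allow an arbitrary potential forcing of one rotator \cite{cg1}, and of several rotators under a parity condition \cite{cg2}. For Hamiltonian systems, Du, Ji and Li \cite{djl} combine a degree condition with a weak convexity condition. Most of these theorems apply to each frequency satisfying an explicit arithmetic condition, so they are not contained in ours.

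The closest work is the recent paper of Tong, Qin and Li \cite{tql} on the Poincar\'e resonance conjecture, where resonant tori of an integrable Hamiltonian are continued under an arbitrary analytic perturbation. We follow the strategy described in (\cite{tql}, Section~1.3). One starts from a formal Puiseux solution and treats the eigenvalues as independent unknowns. One then solves a square subsystem, and shows that the remaining equations hold by propagating smallness at frequencies close to rational vectors. The reduction to finite dimension by paraproducts, used there and here, is due to Alazard and Shao \cite{as1,as2}. We prove all these steps in the form we need and use no result of these three papers.

In \cite{tql} the formal solutions are critical points of an action. Moreover, the unperturbed linearization is nilpotent, so the formal series contain only the divisors $k\cdot\omega$. Here they contain the divisors $ik\cdot\omega-\lambda$ with arbitrary complex $\lambda$. The main new difficulty is to extend a formal identity from a set of frequencies of positive measure to almost all frequencies. Boundary uniqueness in a complex frequency, in the spirit of \cite{cms}, does not apply directly, because the eigenvalues with $\re\lambda\ne0$ produce complex poles that accumulate on the real frequencies. Lemma \ref{lemma3} overcomes this by rescaling $\omega$, which turns the eigenvalues themselves into a small perturbation.

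Section 2 contains the approximation theorem and the continuation principle. In Section 3 we deduce existence results, including quasi-periodic counterparts of the theorems of Capietto--Mawhin--Zanolin, Malkin and Mawhin.

\section{Main results}

Let $\psi(x_0)=0$. A \emph{formal solution at $x_0$} consists of an integer $m\ge1$ and a series
\[
\widehat u=x_0+\sum_{j\ge1}u_j\tau^j,\qquad u_j\in C^\infty(\T^d,\R^n),
\]
which satisfies (\ref{inv}), with $\varepsilon=\tau^m$, as a formal power series in $\tau$. In the first theorem $x_0$ need not be isolated.

\begin{theorem}\label{thm1}
Assume (\ref{reg}) and let $\psi(x_0)=0$. There is a set $\mathfrak G\subset\R^d$ of full measure with the following property. Let $\omega\in\mathfrak G$, let $\widehat u$ be a formal solution at $x_0$, and let $l\ge1$. Then for all $\varepsilon$ in a thick set, system (\ref{ps}) has a real analytic response solution $u_\varepsilon$ such that

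\noindent 1) $u_\varepsilon=x_0+\sum_{1\le j<l}u_j\varepsilon^{j/m}+O(\varepsilon^{l/m})$ uniformly in a fixed complex neighborhood of $\T^d$;

\noindent 2) the linearization of (\ref{ps}) along $u_\varepsilon(\omega t)$ is reducible to constant coefficients by a real analytic change of variables $P_\varepsilon(\omega t)$.
\end{theorem}

The proof requires some notation and three lemmas. We take $x_0=0$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A_0=\psi'(0)$, and let $\Sigma$ be the set of all $\lambda_j$ and all $\lambda_j-\lambda_{j'}$. Thus $0\in\Sigma=\overline\Sigma$. We write $\av u$ for the mean over $\T^d$, and $\Pi u=u-\av u$. For $k\in\Z^d$ put
\[
|k|=|k_1|+\dots+|k_d|,\qquad\sigma_k=\exp(-|k|^{1/5}),\qquad\kappa_k=\exp(-|k|^{1/4}).
\]
Let $D$ be the set of those $\omega$ for which there is $c>0$ such that
\begin{equation}\label{dio}
|ik\cdot\omega-\mu|\ge c|k|^{-d}\quad\text{for all }k\ne0,\ \mu\in\Sigma .
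\end{equation}
It has full measure. For $0<\gamma<1$ put
\[
D_\gamma=\{\omega\in D:\ |ik\cdot\omega-\mu|\ge4\gamma\sigma_k\ \text{for all }k\ne0,\ \mu\in\Sigma\}.
\]
Each point of $D$ belongs to $D_{2\gamma}$ for small $\gamma$.

Given $\gamma$, $\omega$ and finitely many complex numbers $\Delta_j$, which we call \emph{shifts}, we say that $(k,j)$ is a \emph{resonance} of order $|k|$ if $k\neq0$ and $|ik\cdot\omega-\Delta_j|\le\gamma\kappa_k$. We denote by $N$ the least order of a resonance, with $N=\infty$ if there is none. If $\omega\in D_\gamma$ and $\mu\in\Sigma$, then at a resonance $|ik\cdot\omega-\Delta_j|\le\frac14|ik\cdot\omega-\mu|$, and so
\begin{equation}\label{res}
3\gamma\sigma_k\le\tfrac34|ik\cdot\omega-\mu|\le|\Delta_j-\mu|\le\tfrac54|ik\cdot\omega-\mu| .
\end{equation}
Fix a smooth real function $\chi$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$, and put
\[
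\chi_k(z)=z^{-1}\chi\big(|z|/(\gamma\kappa_k)\big),\qquad z\in\C .
\]
Each derivative of $\chi_k$ is bounded by $C\exp(C|k|^{1/4})$, with $C$ independent of $k$. As usual, $\bar\partial$ denotes differentiation with respect to a conjugate variable.

\medskip
Choose $\rho>0$ such that $F$ is holomorphic and bounded for $|\im\theta_j|<2\rho$ and small complex $x,\varepsilon$. For $s\ge0$ let $W^s$ be the space of scalar, vector or matrix functions on $\T^d$ with finite norm
\[
\|u\|_s=\sum_k|u^{(k)}|\exp\big(\rho|k|+s\sqrt{|k|}\big),
\]
where $u^{(k)}$ are the Fourier coefficients. This norm is submultiplicative. Define the paraproduct
\[
T_av=\sum_{4|j|\le|k|}a^{(j)}v^{(k)}\ee^{i(j+k)\cdot\theta}.
\]
Since
\begin{equation}\label{low}
\sqrt{|j+k|}\le\sqrt{|k|}+\tfrac14\sqrt{|j|}\quad\text{when }4|j|\le|k|,
\end{equation}
we have $\|T_av\|_s\le\|a\|_5\|v\|_s$ for $s\le20$. Clearly $\|T_av\|_0\le\|a\|_0\|v\|_0$. Also $T_av=av$ for constant $a$, $T_av=\av av$ for constant $v$, and $T_a$ commutes with $\Pi$.

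For $u\in W^{17}$ near $0$, a matrix $P\in W^{16}$ near $I$ and small $\varepsilon$, put
\begin{gather*}
M=F_x(\cdot,u,\varepsilon),\qquad S=T_P^{-1},\qquad v=Su,\qquad Q=SP,\\
R=F(\cdot,u,\varepsilon)-T_Mu,\qquad K=T_MT_P-T_{MP},\qquad Z=MP-T_MP .
\end{gather*}
Let $\mathcal L$ be the Banach space of sequences $L=(L^1_k,L^2_k)_{k\ne0}$ of linear maps of $\C^n$ and of $\C^{n\times n}$, with norm $\sup_k\ee^{-\sqrt{|k|}}(|L^1_k|+|L^2_k|)$. We regard $L^1$ and $L^2$ as Fourier multipliers which annihilate constants. They map $W^{s+1}$ to $W^s$. Consider the system
\begin{equation}\label{fp}
\av u=\xi,\quad\av P=I,\qquad\Pi v=L^1S(Kv+R),\qquad\Pi Q=L^2S(KQ+Z).
\end{equation}

\begin{lemma}\label{lemma1}
Let $L_*\in\mathcal L$. For $(\xi,\varepsilon,L)$ near $(0,0,L_*)$, system (\ref{fp}) has a unique solution $(u,P)$ near $(0,I)$ in $W^{17}\times W^{16}$, and this solution is holomorphic in $(\xi,\varepsilon,L)$. Moreover, if $A=\av{MP}$ and
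\begin{equation}\label{true}
L^1_k=(ik\cdot\omega-A)^{-1},\qquad L^2_k=(ik\cdot\omega-\ad A)^{-1},
\end{equation}
where $(\ad A)Q=AQ-QA$, then the last two equations in (\ref{fp}) are equivalent to
\begin{equation}\label{range}
\Pi\big(\partial_\omega u-F(\cdot,u,\varepsilon)\big)=0,\qquad\partial_\omega P=MP-PA .
\end{equation}
The uniqueness, and the fact that (\ref{range}) implies these two equations, also hold for formal power series.
\end{lemma}

\begin{proof}
Among the Fourier indices $k_0,\dots,k_p$ of the factors of a product, call $k_i$ dominant if $|k_i|>10\sum_{j\ne i}|k_j|$. Put $k=\sum k_i$. If no index is dominant, then
\[
\Big(\sum_i\sqrt{|k_i|}\Big)^2\ge\sum_i\sqrt{|k_i|}\Big(\sqrt{|k_i|}+\sqrt{|k_i|/10}\Big)\ge\Big(\frac98\Big)^2|k| .
\]
Hence the $W^{18}$ norm of such terms is bounded by the product of the $W^{16}$ norms of the factors. We apply this to $K$, $Z$ and $R$.

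In $Kw$ the terms with a dominant index cancel. They occur in both $T_MT_Pw$ and $T_{MP}w$ if the dominant index is that of $w$, and in neither otherwise. So $K$ maps $W^{16}$ to $W^{18}$. In $Z$ only the index of $M$ can be dominant, so $Z\in W^{17}$ by (\ref{low}).

For $R$, consider a monomial $f(\theta)u_{i_1}\cdots u_{i_p}$ of the Taylor series of $F$, where the $u_{i}$ are components of $u$. Let $k_0$ be the index of $f$. The term with indices $k_0,\dots,k_p$ enters $R$ with the factor
\[
1-\#\{j\ge1:\ 4|k-k_j|\le|k_j|\}.
\]
This factor is zero if some $k_j$ with $j\ge1$ is dominant. If $k_0$ is dominant, then $18\sqrt{|k|}\le19\sqrt{|k_0|}$. So the monomial contributes at most $(p+1)\|f\|_{19}\|u\|_{17}^p$ to $\|R\|_{18}$. These bounds are summable for small $u$ and $\varepsilon$, by Cauchy's estimates.

Thus (\ref{fp}) is a holomorphic equation for $(\Pi u,\Pi P)\in W^{17}\times W^{16}$. At $\xi=0$, $\varepsilon=0$ it has the solution $(u,P)=(0,I)$ for every $L$. There $R$ and $K$ vanish together with their first derivatives in $(u,P)$, while $Z=0$ and $\delta Z=\Pi\,\delta M$. The linearized operator is therefore
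\begin{equation}\label{tri}
(\delta u,\delta P)\mapsto\big(\delta u,\ \delta P-L^2\psi''(0)\delta u\big).
\end{equation}
It is invertible, which gives existence, holomorphy and both uniqueness statements.

Now put $E=\partial_\omega P-MP+PA$. Leibniz's rule gives
\[
(\partial_\omega-T_M)T_Pw=T_P(\partial_\omega-A)w+T_Ew-Kw.
\]
Taking $w=v$ and $w=Q$, we obtain
\begin{align*}
\partial_\omega u-F(\cdot,u,\varepsilon)&=T_P\big[(\partial_\omega-A)v-S(Kv+R)\big]+T_Ev,\\
E&=T_P\big[(\partial_\omega-\ad A)Q-S(KQ+Z)\big]+T_EQ .
\end{align*}
Under (\ref{true}), the last two equations in (\ref{fp}) say that both brackets are constant. This follows from (\ref{range}). Conversely, suppose that the brackets are constant. Since $\av E=0$, applying $\Pi$ to the second identity gives $E=T_E\Pi Q$. As $\|\Pi Q\|_0<1$, we get $E=0$, and the first identity completes (\ref{range}).
\end{proof}

The next lemma says that a flat function, whose failure to be holomorphic is due only to resonances, vanishes away from them. It is our version of the propagation argument of \cite{tql}, and it allows shifts which do not tend to zero.

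\begin{lemma}\label{lemma2}
Let $\omega_0\in D_{2\gamma}$, and let $\Omega\subset D_\gamma$ contain $\omega_0$ and almost all points of $D_\gamma$ near $\omega_0$. Let $G(\tau,\omega)$ and finitely many $e_j(\tau,\omega)$ be Lipschitz maps from $\omega\in\Omega$ to the space of complex $C^1$ functions on a disc $\{\tau\in\C:|\tau|\le\tau_0\}$. Let $N=N(\tau,\omega)$ correspond to the shifts
\[
\Delta_j=\mu_j+\tau^{a_j}e_j(\tau,\omega),\qquad\mu_j\in\Sigma,\quad a_j\in\{1,2,\dots\},\quad e_j(0,\omega_0)\ne0 .
\]
Assume that

\noindent 1) $|\bar\partial G|\le C\exp(-N^{1/3})$ for all $\tau$ and $\omega$;

\noindent 2) $G(\tau,\omega)=O(|\tau|^l)$ as $\tau\to0$, for each $l$ and each $\omega\in\Omega$.

\noindent Then $N(r,\omega_0)=\infty$ and $G(r,\omega_0)=0$ for all $r$ in a thick set.
\end{lemma}

\begin{proof}
We may shrink $\tau_0$ and $\Omega$, and normalize $G$ so that $|G|\le1$ and $C=1$ in 1). By (\ref{res}), the shifts with $\re\mu_j\ne0$ never resonate, so we discard them. Also by (\ref{res}),
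\begin{equation}\label{tauN}
|\tau|\ge c\exp(-N^{1/5}).
\end{equation}
Let $a\geq1$ be an upper bound for the $a_j$. We use three elementary facts.

(a) For $w\in\C$ and $0<\eta\le3$, the set $\{\tau:|\Delta_j-w|\le\eta\}$ is covered by $a_j$ discs of radius $C\eta^{1/a}$. Indeed, $\Delta_j-\mu_j$ is the $a_j$-th power of the bi-Lipschitz map $\tau\mapsto\tau e_j^{1/a_j}$.

(b) On each circle $|\tau|=r$, the derivative of $\arg(\Delta_j-\mu_j)$ with respect to $\arg\tau$ lies between $1/2$ and $2a$.

(c) There is a sector with vertex $0$ in which $N=\infty$ for all $\omega\in\Omega$. Indeed, choose the sector so that $|\re\Delta_j|\ge c|\Delta_j-\mu_j|$ there for all $j$. Then
\[
|ik\cdot\omega-\mu_j|\le(1+1/c)\,|ik\cdot\omega-\Delta_j|.
\]
This excludes resonances with large $k$, since $\kappa_k/\sigma_k\to0$. The others are excluded by (\ref{tauN}) when $\tau_0$ is small.

Let $\mathcal T$ be the set of $r\in(0,\tau_0/2)$ such that
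\begin{equation}\label{good}
|ik\cdot\omega_0-\Delta_j(\tau,\omega_0)|\ge3\gamma\sigma_k\quad\text{for all }k\ne0,\ \text{all }j\text{ and all }|\tau|=r .
\end{equation}
If this inequality fails at some $|\tau|\le r$, then $|\Delta_j-\mu_j|\ge\frac58|ik\cdot\omega_0-\mu_j|$, so $|k|\ge cr^{-1/d}$ by (\ref{dio}). By (a),
\[
\meas\big((0,r)\setminus\mathcal T\big)\le C\sum_{|k|\ge cr^{-1/d}}\sigma_k^{1/a}.
\]
So $\mathcal T$ is thick. Fix $r\in\mathcal T$. Clearly $N(r,\omega_0)=\infty$, and we must show that $G(r,\omega_0)=0$.

\smallskip
\emph{Step 1: auxiliary frequencies.} Fix a large number $b>4a$. There are arbitrarily small $h>0$ such that
\begin{equation}\label{hsep}
\dist(\mu_j,ih\Z)\ge ch\quad\text{for all }\mu_j\ne0 ,
\end{equation}
because each of these conditions removes a set of values of $1/h$ of density $2c$. From now on $h\to0$ along such values.

Choose $\nu\in\Z^d$ with $|h\nu-\omega_0|\le dh$, put $\delta_l=h^{2bl}$, and consider the box of frequencies
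\[
\omega=h\nu+y,\qquad\delta_l\le y_l\le2\delta_l,\quad l=1,\dots,d .
\]
By (\ref{dio}) for $\omega_0$, the inequalities defining $D_\gamma$ hold throughout the box for $|k|\le h^{-1/(d+2)}$. The remaining ones remove a set whose measure is smaller than any power of $h$. The volume of the box is a power of $h$, so it contains a point $\omega\in\Omega$. We fix this point and write $G(\tau)=G(\tau,\omega)$.

Put $N_0=h^{-b}$. If $0<|k|\le N_0$ and $k_l$ is the first nonzero component of $k$, then
\begin{equation}\label{cluster}
\delta_l/2\le|k\cdot y|\le2|k|\delta_l\le2h^b .
\end{equation}
Consider a resonance $(k,j)$ of order at most $N_0$ at a point $|\tau|\le h^2$. By (\ref{res}), $|ik\cdot\omega-\mu_j|=O(h^2)$. By (\ref{hsep}) and (\ref{cluster}), this forces $\mu_j=0$ and $k\cdot\nu=0$. Then (\ref{res}) gives $c\delta_l<|\tau|^{a_j}\le C|k|\delta_l$.

List the numbers $(c\delta_l)^{1/a_j}$ as $r_1\le\dots\le r_{s_0}$, and put $r_{s_0+1}=h^2$. Note that $s_0$ does not depend on $h$ or $b$. We have shown that for $1\le N_1\le N_0$ and $|\tau|\le h^2$,
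\begin{equation}\label{ann}
N(\tau,\omega)>N_1\quad\text{unless}\quad r_s<|\tau|\le CN_1r_s\ \text{ for some }s\le s_0 .
\end{equation}

\smallskip
\emph{Step 2: propagation of smallness.} Suppose that $|\bar\partial G|\le\ee^{-X}$ on a disc or an annulus. Subtracting the Cauchy transform of $\bar\partial G$, we see that $G$ is within $C\ee^{-X}$ of a holomorphic function there. Hadamard's three circles theorem then has two consequences.

(A) Let $|\bar\partial G|\le\ee^{-X}$ for $r'\le|\tau|\le r''$, and let $|G|\le\ee^{-X}$ for $|\tau|=r'$. Then
\[
|G|\le C\exp\big(-X\log2/\log(r''/r')\big)\quad\text{for }r'\le|\tau|\le r''/2.
\]

(B) Let $\varrho$ be a positive $1$-Lipschitz function on a path, and let $\ell=\int|d\tau|/\varrho$. Suppose that $|\bar\partial G|\le\ee^{-X}$ on the discs of radius $4\varrho(\tau)$ about the points $\tau$ of the path, and that $|G|\le\ee^{-X}$ on the first of the discs of radius $\varrho(\tau)$. Then $|G|\le C\exp(-X\ee^{-1-3\ell})$ on all the discs of radius $\varrho(\tau)$. Indeed, doubling the radius halves the exponent and allows a step of length $\varrho/2$, and at most $1+3\ell$ steps are needed.

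All exponents $X$ below are at least positive powers of $1/h$, so constant factors can be absorbed in them. Let $\mathcal B(r')$ be the disc of radius $\eta r'$ about the point of modulus $r'$ on the axis of the sector (c). Here $\eta\le1/8$ is fixed so small that the concentric disc of radius $4\eta r'$ lies in the sector. By (B), passing from $\mathcal B(r')$ to $\mathcal B(r'')$, $r''>r'$, divides the exponent by at most $C(r''/r')^\Lambda$, where $\Lambda=3/\eta$.

\smallskip
\emph{Step 3: from $0$ to the radius $h^2$.} On $|\tau|\le r_1$ we have $N>N_0$. Let $l$ be the integer part of $N_0^{1/10}$. By 1) and (\ref{tauN}), $|\bar\partial(G/\tau^l)|\le1$ on this disc. By 2), $G/\tau^l$ is continuous at $0$. The Cauchy--Pompeiu formula for $G/\tau^l$ gives $|G|\le C2^{-l}$ for $|\tau|\le r_1/2$. Moving along the sector, we obtain the case $s=1$, $X_1=N_0^{1/11}$, of the estimate
\begin{equation}\label{induct}
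|G|\le\exp(-X_s)\quad\text{on }\mathcal B(r_s).
\end{equation}

Assume (\ref{induct}) for some $s\le s_0$, and put $N_1=X_s^{1/(6\Lambda)}$. If $r_{s+1}\le N_1^3r_s$, moving along the sector gives the exponent $cX_s^{1/2}$ on $\mathcal B(r_{s+1})$. Otherwise it gives this exponent on $\mathcal B(N_1^2r_s)$. In the second case, (\ref{ann}) shows that
\[
|\bar\partial G|\le\exp(-N_1^{1/3})\quad\text{for }N_1^2r_s/2\le|\tau|\le r_{s+1}.
\]
We then apply (B) around the circle $|\tau|=N_1^2r_s$, next (A), and finally move along the sector from $\mathcal B(r_{s+1}/4)$ to $\mathcal B(r_{s+1})$. The resulting exponent is at least $cN_1^{1/3}/\log(1/h)$.

In both cases (\ref{induct}) holds for $s+1$, with $X_{s+1}=N_1^{1/4}=X_s^{1/(24\Lambda)}$. Hence
\begin{equation}\label{h2}
|G|\le\exp(-h^{-c_0b})\quad\text{on }\mathcal B(h^2),\qquad c_0=\tfrac1{11}(24\Lambda)^{-s_0}.
\end{equation}
The essential point is that $c_0$ does not depend on $b$.

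\smallskip
\emph{Step 4: from the radius $h^2$ to $r$.} Only $O(1/h)$ points of $ih\Z$ lie within distance $1$ of the values of the shifts. By (a), the condition $\dist(\Delta_j,ih\Z)\le2h^{4a}$ therefore affects a set of radii of measure $O(h^3)$. Choose $r'$ outside this set with $|r'-r|\le h$. We claim that for $|\tau|=r'$ and $0<|k|\le N_0$,
\begin{equation}\label{arc}
|ik\cdot\omega-\Delta_j(\tau,\omega)|\ge\max\big\{|\re\Delta_j|,\ h^{4a},\ 2\gamma\kappa_k\big\}.
\end{equation}
The first bound is obvious, and the second follows from (\ref{cluster}). If $\sigma_k\ge\sqrt h$, then $|k|\le(\log(1/h))^5$, and the third follows from (\ref{good}), because $\omega-\omega_0$ and $r'-r$ are $O(h)$. If $\sigma_k<\sqrt h$, then $\kappa_k$ is smaller than any power of $h$, and the third follows from the second.

On the circle $|\tau|=r'$ put
\[
\varrho=c\min\big\{r,\ \min_j\max\{|\re\Delta_j|,h^{4a}\}\big\}
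\]
with small $c$. By (\ref{arc}), $N>N_0$ on the discs of radius $4\varrho$. By (b), $\int|d\tau|/\varrho\le C_r\log(1/h)$, with $C_r$ independent of $b$. Starting from (\ref{h2}), we move along the sector to $\mathcal B(r')$, and then by (B) along the circle to the point $r'$. This gives
\[
|G(r',\omega)|\le C\exp\big(-c\,h^{-c_0b+2\Lambda+3C_r}\big).
\]
Take $b$ so large that $c_0b>2\Lambda+3C_r$, and let $h\to0$. By continuity, $G(r,\omega_0)=0$.
\end{proof}

Hypothesis 2) is needed at almost all neighboring frequencies, and the third lemma will provide it. Let $\mathcal S$ be the ring of functions on $D$ which are finite sums of series
\begin{equation}\label{class}
\pi(\omega)\sum_{k_1,\dots,k_p\in\Z^d\setminus\{0\}}\frac{c_{k_1\dots k_p}}{(ik_1\cdot\omega-\mu_1)\cdots(ik_p\cdot\omega-\mu_p)} .
\end{equation}
Here $p\ge0$, $\pi$ is a polynomial, $\mu_j\in\Sigma$, and $|c_{k_1\dots k_p}|\le C\exp(-c\max_j|k_j|)$. These functions are Lipschitz on bounded subsets of each $D_\gamma$.

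\begin{lemma}\label{lemma3}
If $Y\in\mathcal S$ vanishes on a set of positive measure, then $Y=0$ almost everywhere.
\end{lemma}

\begin{proof}
We use the Lusin--Privalov theorem (\cite{koo}, Chap.~III): a holomorphic function in a half-plane or a sector, which has nontangential limit $0$ on a boundary set of positive length, is identically zero.

Suppose first that all the $\mu_j$ are zero. For $w\in D$ and $\omega\in\R^d$, the series for $Y(\omega+zw)$ is holomorphic in $\im z>0$, since $|k\cdot(\omega+zw)|\ge|k\cdot w|\im z$. In a nontangential cone with real vertex $z_0$ we have $|k\cdot(\omega+zw)|\ge c|k\cdot(\omega+z_0w)|$. So the nontangential limit is $Y(\omega+z_0w)$ whenever $\omega+z_0w\in D$. Thus on each line parallel to $w$, the function $Y$ vanishes either at all points of $D$ or only on a null set. Since $D$ contains a basis of $\R^d$, the zero set of $Y$ is invariant under all translations, up to null sets. It therefore has full measure.

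In the general case put $H(\tau,\omega)=\tau^{p_0}Y(\omega/\tau)$, with $p_0$ large. This is a finite sum of series
\begin{equation}\label{scaled}
\pi(\tau,\omega)\sum\frac{c_{k_1\dots k_p}}{(ik_1\cdot\omega-\tau\mu_1)\cdots(ik_p\cdot\omega-\tau\mu_p)}
\end{equation}
with polynomials $\pi$. Choose a sector $0<\arg\tau<\vartheta$ in which $\re(\tau\mu)\ne0$ for all nonzero $\mu\in\Sigma$. For $\omega\in D$, the function $H(\cdot,\omega)$ is holomorphic there. As above, it has the nontangential limit $H(r,\omega)$ at each $r>0$ with $\omega/r\in D$. Let $E$ be the set of $\omega\in D$ for which $H(\cdot,\omega)\equiv0$ in the sector. By the theorems of Fubini and Lusin--Privalov, $E$ has positive measure.

On a ray inside the sector we have $|ik\cdot\omega-\tau\mu|\ge c|k\cdot\omega|$. So $H$ has an asymptotic expansion $\sum H_l(\omega)\tau^l$ along this ray, obtained term by term. Each $H_l$ belongs to $\mathcal S$, contains only the divisors $k\cdot\omega$, and vanishes on $E$. By the first case, all the $H_l$ vanish on a set $E'\subset D$ of full measure.

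Let $\omega_0\in E'\cap D_{2\gamma}$. Define $G$ by replacing each factor $(ik\cdot\omega-\tau\mu)^{-1}$ in (\ref{scaled}) with $\chi_k(ik\cdot\omega-\tau\mu)$. Then $G$ is smooth in $(\tau,\omega)$. For $\omega\in D_\gamma$ its Taylor series at $\tau=0$ is $\sum H_l(\omega)\tau^l$. Take as shifts the numbers $\tau\mu$, $0\ne\mu\in\Sigma$. Only the terms with $\max_j|k_j|\ge N$ contribute to $\bar\partial G$. So Lemma \ref{lemma2} applies, with $\Omega$ the part of $E'\cap D_\gamma$ near $\omega_0$.

For almost every $\omega_0$ we have $\omega_0/r\in D$ for almost all $r>0$. Where moreover $N(r,\omega_0)=\infty$, we have $H(r,\omega_0)=G(r,\omega_0)$. Hence $H(\cdot,\omega_0)$ has nontangential limit $0$ on a set of positive length, and $\omega_0\in E$. Taking the limit at $\tau=1$ gives $Y(\omega_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: a finite dimensional system.} Let $p=(\xi,A,\alpha,\beta)$ vary in $\C^n\times\C^{n\times n}\times\C^n\times\C^n$ near
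\[
p_0=\big(0,A_0,(\re\lambda_j)_j,(\im\lambda_j)_j\big).
\]
Put $\zeta^\pm=\alpha\pm i\beta$. We take as shifts the linear forms $\zeta^\pm_j$ and $\zeta_j^\pm-\zeta_{j'}^\pm$, with equal signs in the differences. Their values at $p_0$ lie in $\Sigma$. For real $\omega$ near a point $\omega_0\in D_{2\gamma}$ define
\begin{align*}
L^1_k&=\tfrac12\adj(ik\cdot\omega-A)\sum_\pm\prod_j\chi_k(ik\cdot\omega-\zeta^\pm_j),\\
L^2_k&=\tfrac12\adj(ik\cdot\omega-\ad A)\sum_\pm\prod_{j,j'}\chi_k(ik\cdot\omega-\zeta^\pm_j+\zeta^\pm_{j'}),
\end{align*}
where $\adj$ is the adjugate. Each derivative of $L_k$ is $O(\exp(C|k|^{1/4}))$, so $L(p,\omega)$ is a $C^\infty$ function with values in $\mathcal L$. Let $(u,P)$ be the corresponding solution of (\ref{fp}), and consider the equations
\begin{equation}\label{bif}
\av{F(\cdot,u,\varepsilon)}=0,\qquad A=\av{MP},\qquad\prod_j(z-\zeta^\pm_j)\equiv\det(z-A).
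\end{equation}
Replace the two polynomial identities by their sum and by their difference divided by $i$. Then (\ref{bif}) takes the form $\Phi(p,\varepsilon,\omega)=0$, where $\Phi$ is smooth and is holomorphic in $\varepsilon$. Since $L_{-k}(\bar p,\omega)=\overline{L_k(p,\omega)}$, we have $\Phi(\bar p,\bar\varepsilon,\omega)=\overline{\Phi(p,\varepsilon,\omega)}$.

If $\Phi=0$ and $N=\infty$, then (\ref{true}) holds. So Lemma \ref{lemma1} shows that
\begin{equation}\label{goal}
\text{at a real zero of }\Phi\text{ with }N=\infty,\ u\text{ is a response solution and }\partial_\omega P=MP-PA .
\end{equation}

For $|k|<N$, the map $L_k$ is holomorphic near the point $p$. So each derivative of $\bar\partial_pL$ has norm at most $\sup_{|k|\ge N}C\exp(C|k|^{1/4}-|k|^{1/2})$. By the chain rule,
\begin{equation}\label{dbar}
\bar\partial_p\Phi\ \text{and each of its derivatives are}\ O\big(\exp(-N^{2/5})\big).
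\end{equation}
For $\omega\in D_\gamma$ we have $N=\infty$ at $p_0$. The Taylor series of $\Phi$ at $(p_0,0)$ is then a real power series in $p-p_0$ and $\varepsilon$, and it is computed with $\chi_k(z)=1/z$.

\smallskip
\emph{Step 2: the set $\mathfrak G$.} We claim that these Taylor coefficients are values of functions in $\mathcal S$ which do not depend on $\gamma$ or $\omega_0$. By (\ref{tri}), the Taylor coefficients of $(u,P)$ in $(\xi,\varepsilon)$ are found recursively from those of $F$, by finitely many products, paraproducts, means and applications of $L^1$ and $L^2$. Expand the coefficients of $F$ in Fourier series, which converge exponentially. Each Taylor coefficient of $\av F$ and $\av{MP}$ then becomes a finite sum of series in products of entries of $L_{k_1},L_{k_2},\dots$, with coefficients decaying exponentially in $\max|k_j|$. Finally, the Taylor coefficients of $L_k$ at $p_0$ are polynomials in $k\cdot\omega$ and in $(ik\cdot\omega-\mu)^{-1}$, $\mu\in\Sigma$. This proves the claim.

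Let $\mathcal R\subset\mathcal S$ be the countable $\mathbb Q$-algebra generated by these real functions. Define
\[
\mathfrak G=\{\omega\in D:\ \text{for each }Y\in\mathcal R,\ \ Y(\omega)=0\text{ if and only if }Y=0\text{ a.e.}\}.
\]
By Lemma \ref{lemma3}, $\mathfrak G$ has full measure. From now on $\omega_0\in\mathfrak G\cap D_{2\gamma}$ is the frequency in the statement, and $\Omega$ is a small neighborhood of $\omega_0$ in $\mathfrak G\cap D_\gamma$.

\smallskip
\emph{Step 3: a formal zero and a square subsystem.} In this step $\omega=\omega_0$, and functions are identified with their Taylor series.

The function $(\partial_\omega-A_0)u_j$ is a polynomial in $u_1,\dots,u_{j-1}$ and in the Taylor coefficients of $F$. By (\ref{dio}) and induction, all the $u_j$ are holomorphic in the strip of half-width $2\rho$. Let $\widehat M=F_x(\cdot,\widehat u,\tau^m)$. We solve
\[
\partial_\omega\widehat P=\widehat M\widehat P-\widehat P\widehat A,\qquad\av{\widehat P}=I,
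\]
by real series $\widehat P=I+\sum P_j\tau^j$ and $\widehat A=A_0+\sum A_j\tau^j$. This is possible by (\ref{dio}), since at order $j$ the equation prescribes $(\partial_\omega-\ad A_0)P_j+A_j$. By the Newton--Puiseux theorem, after replacing $\tau$ with a power of $\tau$ and changing $m$ and $l$ accordingly, the eigenvalues of $\widehat A$ are series $\widehat\alpha_j+i\widehat\beta_j$ with $\widehat\alpha_j,\widehat\beta_j\in\R[[\tau]]$.

Put $\widehat p=(\av{\widehat u},\widehat A,\widehat\alpha,\widehat\beta)$, with the eigenvalues ordered so that $\widehat p(0)=p_0$. By Lemma \ref{lemma1}, $(\widehat u,\widehat P)$ is the expansion of $(u,P)$ along $\widehat p$. Hence $\Phi(\widehat p,\tau^m)=0$.

Some shifts may be constant along $\widehat p$. We restrict $p$ to the complexification of the real affine subspace on which these shifts keep their values. This subspace has the form $p=p_0+\Xi q$ with a rational matrix $\Xi$. The constant shifts then never resonate for $\omega\in D_\gamma$. We regard $\Phi$ as a function of $(q,\tau,\omega)$, with $\varepsilon=\tau^m$, and write $\widehat p=p_0+\Xi\widehat q$.

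Let $\mathcal A$ be the ring generated by the components of $\Phi$ and all their derivatives $\partial/\partial q_j$ of any order. Let $\mathcal I\subset\mathcal A$ be the ideal of elements which vanish formally along $\widehat q$. Choose $g=(g_1,\dots,g_\nu)$ in $\mathcal I$ with gradients along $\widehat q$ linearly independent over $\R((\tau))$, and with $\nu\ge0$ maximal. Split $q=(q',q'')$ so that $J=\partial g/\partial q'$ is a square matrix with
\[
\det J(\widehat q)=\delta\tau^e+\dots,\qquad\delta\ne0 .
\]
For $f\in\mathcal I$ and $j>\nu$ put
\[
\mathcal D_jf=\det J\,\partial_{q_j}f-\partial_{q'}f\,\adj J\,\partial_{q_j}g.
\]
This is a minor of order $\nu+1$ of the Jacobian of $(g,f)$. So $\mathcal D_jf\in\mathcal I$ by the maximality of $\nu$.

Increase $l$ so that it exceeds $e$ and the orders of all the nonzero series $\Delta(\widehat p)-\Delta(p_0)$, where $\Delta$ is a shift. If $y\equiv\widehat q\pmod{\tau^{2l}}$, Taylor's formula gives
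\begin{equation}\label{hensel}
\tau^{-l-e}\adj J(y)\;g\big(y+\tau^l(z,0)\big)=\delta z+O(\tau).
\end{equation}
So the left-hand side has a unique zero $z\in\tau\R[[\tau]]^\nu$. Its coefficients are polynomials in $1/\delta$ and in the coefficients of $y$ and $g$.

Let $q^0$ be the truncation of $\widehat q$ at degree $2l$. Take $y=\widehat q+s(q^0-\widehat q)$ and put $q(s,\tau)=y+\tau^l(z,0)$. The coefficients of this series are polynomials in $s$. We have $g(q(s,\tau))=0$ and $q(0,\tau)=\widehat q$. Differentiating in $s$, we find that along $q(s,\tau)$
\[
\det J\;\frac{d f}{ds}=\sum_{j>\nu}\frac{\partial q_j}{\partial s}\,\mathcal D_jf,\qquad f\in\mathcal I .
\]
Every $f\in\mathcal I$ vanishes at $s=0$, whereas $\det J$ does not. So if all $f\in\mathcal I$ are divisible by $s^i$ along $q(s,\tau)$, they are all divisible by $s^{i+1}$. Hence they vanish identically. In particular,
\begin{equation}\label{formal}
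\Phi\big(q(1,\tau),\tau\big)=0\quad\text{as a formal series.}
\end{equation}
Unlike $\widehat q$, the series $q(1,\tau)$ is determined by $g$ and finitely many numbers.

\smallskip
\emph{Step 4: passage to nearby frequencies.} Let $\mathcal R_0=\{Y(\omega_0):Y\in\mathcal R\}\subset\R$. By the definition of $\mathfrak G$, the rule $\iota_\omega(Y(\omega_0))=Y(\omega)$ defines a ring homomorphism $\iota_\omega:\mathcal R_0\to\R$ for each $\omega\in\Omega$. We extend it to $1/\delta$ and to the coefficients of $q^0$.

Consider the field generated by these numbers over the fraction field of $\mathcal R_0$, and let $w$ be a transcendence basis. By the primitive element theorem, the numbers lie in a ring $\mathcal R_0[w,1/c_*][\vartheta]$, where $0\ne c_*\in\mathcal R_0[w]$ and the monic minimal polynomial of $\vartheta\in\R$ has coefficients in $\mathcal R_0[w,1/c_*]$. Put $\iota_\omega(w)=w$. For $\omega$ near $\omega_0$ we have $\iota_\omega(c_*)\ne0$, and the image of the minimal polynomial has a unique simple real root near $\vartheta$. We take this root as $\iota_\omega(\vartheta)$. The extension is a homomorphism, $\iota_{\omega_0}$ is the identity, and the image of each element is Lipschitz in $\omega\in\Omega$.

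Put $q^\omega=\iota_\omega(q^0)$. The map $\iota_\omega$ carries the Taylor series of each $f\in\mathcal A$ at the frequency $\omega_0$ to its Taylor series at $\omega$. Therefore (\ref{hensel}) with $y=q^0$, and (\ref{formal}), remain true at each $\omega\in\Omega$ when $q^0$ and $\delta$ are replaced by $q^\omega$ and $\iota_\omega(\delta)$. The real and imaginary parts of the coefficients of $\Delta-\Delta(p_0)$ are rational linear forms in the coefficients of $q$. So each nonconstant shift has the same order along $q^\omega$ as along $q^0$.

\smallskip
\emph{Step 5: the true solution.} Now read the left-hand side of (\ref{hensel}), with $y=q^\omega(\tau)$, as a function of complex $z$ and $\tau$. A smooth function whose Taylor series at $\tau=0$ lies in $\tau^{l+e}\C[[\tau]]$ remains smooth after division by $\tau^{l+e}$, and this linear operation is continuous in $C^\infty$. So our function is smooth in $(z,\tau)$, it is Lipschitz in $\omega$ together with each derivative, and it equals $\iota_\omega(\delta)z$ at $\tau=0$.

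The implicit function theorem gives its zero $z(\tau,\omega)$ for $|\tau|\le\tau_0$ and $\omega\in\Omega$, with the same regularity. By uniqueness, $z$ is real for real $\tau$, and its Taylor series is the formal zero found above. Put
\[
q=q^\omega(\tau)+\tau^l\big(z(\tau,\omega),0\big),\qquad G(\tau,\omega)=\Phi(q,\tau,\omega).
\]
Then $g(q,\tau,\omega)=0$, because $\adj J(q^\omega)$ is invertible for small $\tau\ne0$. By Step 4, the nonconstant shifts along $q$ have the form required in Lemma \ref{lemma2}, and $G$ satisfies hypothesis 2).

To check hypothesis 1), apply $\bar\partial_\tau$ to $g=0$. Since $q''$ is a polynomial in $\tau$, we get
\[
J\,\bar\partial_\tau q'=-\bar\partial_qg\;\overline{\partial_\tau q}.
\]
We have $|\det J|\ge c|\tau|^e$. So (\ref{dbar}) and (\ref{tauN}) give
\[
|\bar\partial_\tau q|+|\bar\partial_\tau G|\le C|\tau|^{-e}\exp(-N^{2/5})\le C\exp(-N^{1/3}).
\]
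By Lemma \ref{lemma2}, we have $G(\tau,\omega_0)=0$ and $N(\tau,\omega_0)=\infty$ for $\tau$ in a thick set. Its image under $\tau\mapsto\tau^m$ is also thick. Now (\ref{goal}) gives the response solutions and property 2). Property 1) holds in $W^{17}$, because $q$ agrees with $\widehat q$ modulo $\tau^l$ and the expansion of $u$ along $\widehat q$ is $\widehat u$.
\end{proof}

It remains to produce formal solutions, and this is where the degree enters. We use the real Nullstellensatz for formal power series, due to Merrien and Risler (\cite{ruiz}, Chap.~IV). It says the following. Let $f,B_1,\dots,B_n$ be real formal power series in several variables, without constant terms. If $f$ vanishes on every real formal curve through the origin on which all the $B_i$ vanish, then
\[
f^{2p}+\sum_jg_j^2=\sum_ia_iB_i
\]
for some $p\geq1$ and finitely many real formal series $g_j$, $a_i$.

\begin{lemma}\label{lemma4}
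Let $B\in\R[[\xi,\varepsilon]]^n$, $\xi\in\R^n$, and let $B^l$ be its Taylor polynomial of degree $l$. Assume that $\Psi=B(\cdot,0)$ converges and has an isolated real zero at $0$. Assume also one of the following conditions:

\noindent 1) $\ind(\Psi,0)\ne0$;

\noindent 2) there are $(\xi_j,\varepsilon_j)\to0$ with $\varepsilon_j>0$ such that $B^l(\xi_j,\varepsilon_j)=O((|\xi_j|+\varepsilon_j)^l)$ for each $l$.

\noindent Then $B(\xi(\tau),\tau^m)=0$ for some $m\ge1$ and some $\xi(\tau)\in\tau\R[[\tau]]^n$.
\end{lemma}

\begin{proof}
By the {\L}ojasiewicz inequality \cite{loj}, $|\Psi(\xi)|\ge c|\xi|^\nu$ near $0$ for some integer $\nu\ge1$. Let $l>\nu$. We claim that there are points with $\varepsilon\to0^+$ at which
\begin{equation}\label{approx}
|\xi|\le\varepsilon^{1/(2\nu)},\qquad B^l(\xi,\varepsilon)=O(\varepsilon^{l/(2\nu)}).
\end{equation}
In case 1), on the sphere $|\xi|=\varepsilon^{1/(2\nu)}$ we have $|\Psi|\ge c\sqrt\varepsilon$ and $B^l-\Psi=o(\sqrt\varepsilon)$. So $B^l(\cdot,\varepsilon)$ has nonzero degree in the ball, and hence a zero there. In case 2), $c|\xi_j|^\nu\le C\varepsilon_j+C(|\xi_j|+\varepsilon_j)^l$. This gives $|\xi_j|^\nu\le C\varepsilon_j$, and (\ref{approx}) follows.

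Suppose that the conclusion fails. Then $\sigma$ vanishes on every real formal curve $(\xi(\tau),\sigma(\tau))$ with $B(\xi,\sigma^2)=0$, for otherwise a change of parameter would make $\sigma^2=\tau^m$. Apply the Nullstellensatz with $f=\sigma$ and truncate all the series at degree $l$. We obtain, with $p$ independent of $l$,
\[
\varepsilon^p\le C_l|B^l(\xi,\varepsilon)|+C_l(|\xi|+\sqrt\varepsilon)^l
\]
for small $\xi$ and $\varepsilon>0$. This contradicts (\ref{approx}) when $l>2\nu p$.
\end{proof}

For $\omega\in D$ there is a unique formal series $U(\theta;\xi,\varepsilon)$ in $(\xi,\varepsilon)$, without constant term, such that
\[
\av U=\xi,\qquad\Pi\big(\partial_\omega U-F(\theta,U,\varepsilon)\big)=0 .
\]
Indeed, at each order one only has to invert $\partial_\omega-A_0$ on functions of zero mean. By uniqueness $U(\theta;\xi,0)=\xi$. Since $\partial_\varepsilon U$ has zero mean, the formal bifurcation function satisfies
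\begin{equation}\label{B}
B(\xi,\varepsilon):=\av{F(\cdot,U,\varepsilon)}=\psi(\xi)+\varepsilon\av{\phi(\cdot,\xi,0)}+O(\varepsilon^2).
\end{equation}
Each zero $(\xi(\tau),\tau^m)$ of $B$ gives the formal solution $U(\cdot\,;\xi(\tau),\tau^m)$. This leads to the continuation principle.

\begin{theorem}\label{thm2}
Assume (\ref{reg}) and let $x_0$ be an isolated zero of $\psi$. For almost every $\omega\in\R^d$ the following properties are equivalent:

\noindent 1) there is a formal solution at $x_0$;

\noindent 2) for $\varepsilon$ in a thick set, system (\ref{ps}) has real analytic response solutions which tend to $x_0$ in $C^\infty(\T^d,\R^n)$ as $\varepsilon\to0$;

\noindent 3) for some sequence $\varepsilon_j\to0^+$, system (\ref{ps}) has response solutions which tend to $x_0$ in $C^\infty(\T^d,\R^n)$.

\noindent If $\ind(\psi,x_0)\ne0$, then all three hold for almost every $\omega$.
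\end{theorem}

\begin{proof}
Let $\omega\in\mathfrak G$. If the index is nonzero, then 1) follows from (\ref{B}) and Lemma \ref{lemma4}. Theorem \ref{thm1} shows that 1) implies 2), and clearly 2) implies 3).

Assume 3), with solutions $u_{\varepsilon_j}$. Put $\xi_j=\av{u_{\varepsilon_j}}$ and $\eta=|\xi_j|+\varepsilon_j$. Let $U^l$ be the truncation of $U$ at degree $l\ge3$, and let $w=u_{\varepsilon_j}-U^l(\cdot\,;\xi_j,\varepsilon_j)$. Then $\av w=0$ and $w\to0$ in $C^\infty$. In each space $C^s$ we have
\[
(\partial_\omega-A_0)w=\Pi(aw)+O(\eta^l),\qquad\|a\|_{C^s}\le C(\eta+\|w\|_{C^s}),
\]
where $a$ is the mean of $F_x-A_0$ along the segment from $U^l$ to $u_{\varepsilon_j}$. By (\ref{dio}), for a fixed large $s$,
\[
\|w\|_{C^0}\le C(\eta+\|w\|_{C^s})\|w\|_{C^s}+C\eta^l .
\]
Since $w$ is bounded in $C^\infty$, interpolation gives $\|w\|_{C^s}\le C\|w\|_{C^0}^{1-1/l}$. It follows that $\|w\|_{C^0}=O(\eta^l)$. Averaging (\ref{inv}), we get $B^l(\xi_j,\varepsilon_j)=O(\eta^l)$. So Lemma \ref{lemma4} gives 1).
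\end{proof}

\begin{remark}
The exceptional null set of frequencies depends on $\psi$, $\phi$ and $x_0$, and we make no claim for a prescribed Diophantine vector. By (\ref{ex}), the thick set cannot be replaced by an interval. The theorems concern equilibria of (\ref{np}); limit cycles in exact resonance with the forcing are not treated here.
\end{remark}

\section{Existence of quasi-periodic solutions}

We keep assumption (\ref{reg}). The first result is the quasi-periodic counterpart of the existence theorem that follows from (\ref{cmzf}). Unlike in \cite{cmz} and \cite{kmn}, nothing is required of the cycles of (\ref{np}) which meet the boundary.

\begin{theorem}\label{thm3}
Let $V\subset\R^n$ be open and bounded. Assume that $\psi$ has finitely many zeros in $\overline V$, none of them on $\partial V$, and that
\[
d_{\R^n}(\psi,V)\ne0 .
\]
Then for every $\phi$ and almost every $\omega$, system (\ref{ps}) has an analytic response solution with values in $V$ for all $\varepsilon$ in a thick set.
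\end{theorem}

Indeed, by additivity of the degree some zero in $V$ has nonzero index, and Theorem \ref{thm2} applies.

We say that $x_0$ \emph{continues} if property 2) of Theorem \ref{thm2} holds for almost every $\omega$. An asymptotically stable equilibrium is isolated and has index $(-1)^n$, see (\cite{kz}, Theorem~52.1). This gives the next result, in which the stability need not be visible in the linear approximation.

\begin{corollary}\label{cor1}
An asymptotically stable equilibrium of (\ref{np}) continues for every $\phi$.
\end{corollary}

For forced oscillators with any number of degrees of freedom we obtain the following.

\begin{corollary}\label{cor2}
Consider the analytic system
\[
\ddot x=g(x,\dot x)+\varepsilon h(\omega t,x,\dot x,\varepsilon),\qquad x\in\R^n .
\]
If $x_0$ is an isolated zero of $g(\cdot,0)$ with nonzero index, then $(x_0,0)$ continues for every $h$. This applies whenever $g(\cdot,0)=-\nabla\mathcal U$ and $x_0$ is a strict local minimum or maximum of $\mathcal U$.
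\end{corollary}

\begin{proof}
The homotopy $(y,g(x,sy))$, $0\le s\le1$, shows that the field $(y,g(x,y))$ has index $\pm\ind(g(\cdot,0),x_0)$ at $(x_0,0)$. So Theorem \ref{thm2} applies. A strict local extremum of an analytic function is an isolated critical point, by the {\L}ojasiewicz gradient inequality \cite{loj}. It is asymptotically stable for one of the two gradient flows, so its index is $\pm1$.
\end{proof}

Thus the Hessian of the potential may be singular or have multiple eigenvalues. The friction and the gyroscopic forces are arbitrary and may be absent, and the forcing need not be conservative.

\medskip
We turn to Malkin's problem \cite{mal}, in which the unperturbed solutions form a family and the perturbation selects one of them. Let $\mathcal Z$ be an analytic manifold of dimension $n_0$ consisting of equilibria of (\ref{np}), and assume that
\begin{equation}\label{nd}
\operatorname{rank}\psi'(\xi)=n-n_0\quad\text{for all }\xi\in\mathcal Z .
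\end{equation}
Locally on $\mathcal Z$ choose an analytic basis $z_1(\xi),\dots,z_{n_0}(\xi)$ of the constant solutions of the adjoint system $\dot z=-(\psi'(\xi))^*z$. Malkin's bifurcation function is
\begin{equation}\label{malf}
f(\xi)=\big(z_j(\xi)\cdot\av{\phi(\cdot,\xi,0)}\big)_{j=1}^{n_0},\qquad\xi\in\mathcal Z .
\end{equation}

\begin{theorem}\label{thm4}
Assume (\ref{nd}). If $x_0\in\mathcal Z$ is an isolated zero of $f$ with nonzero index, then $x_0$ continues.
\end{theorem}

\begin{proof}
Let $x_0=0$. Near $0$ write $\mathcal Z=\{w(x)=0\}$ with an analytic submersion $w$ into $\R^{n-n_0}$. Then $\psi(x)=C(x)w(x)$, where the analytic matrix $C(x)$ has rank $n-n_0$ by (\ref{nd}). Choose an invertible analytic matrix $\Gamma(x)$ with $\Gamma C=\binom{0}{I}$, and let $\Gamma_1$ consist of its first $n_0$ rows. On $\mathcal Z$ these rows form a basis of $\ker(\psi')^*$.

By (\ref{B}), the first $n_0$ components of $\Gamma(\xi)B(\xi,\varepsilon)$ are divisible by $\varepsilon$. After dividing them we obtain a series $\widetilde B$ with
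\[
\widetilde B(\xi,0)=\big(\Gamma_1(\xi)\av{\phi(\cdot,\xi,0)},\ w(\xi)\big).
\]
This map has an isolated zero at $0$, whose index equals that of $f$ up to sign. Lemma \ref{lemma4} gives a formal zero of $\widetilde B$, and hence of $B$. It remains to apply Theorem \ref{thm1}.
\end{proof}

The case $\psi=0$, $\mathcal Z=\R^n$ is that of the averaging principle for
\begin{equation}\label{avs}
\dot x=\varepsilon\phi(\omega t,x,\varepsilon),\qquad f(x)=\av{\phi(\cdot,x,0)} .
\end{equation}
For comparison we recall the extension of Bogolyubov's theorem given in (\cite{xlj}, Theorem~1.1), stated under our regularity assumption.

\medskip
\noindent{\bf Theorem of Xing, Li and Ji.} {\it Let $\omega$ be Diophantine. Assume that $f(x_0)=0$ and that the eigenvalues of $f'(x_0)$ are nonzero and pairwise distinct. Then (\ref{avs}) has response solutions tending to $x_0$, for $\varepsilon$ in a set of density one at $0$.}

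\medskip
For almost every frequency, Theorem \ref{thm4} removes all conditions on $f'(x_0)$. What remains is the degree hypothesis of Mawhin's periodic theorem \cite{maw}, applied at an isolated zero.

\begin{corollary}\label{cor3}
Let $x_0$ be an isolated zero of the averaged field $f$ with $\ind(f,x_0)\ne0$. Then for almost every $\omega$, system (\ref{avs}) has analytic response solutions tending to $x_0$, for $\varepsilon$ in a thick set.
\end{corollary}

\end{document}
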